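\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lad}{\mathfrak{l}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\cusp}{\sigma_{\mathrm{cusp}}}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[The width filtration for classical groups]{A sharp width filtration for $p$-adic general linear and classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
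Gurevich showed that the width of representations of $p$-adic $GL_n$ is subadditive under parabolic induction. We turn his inequality into an exact formula and extend it to $Sp_{2n}$ and split $SO_{2n+1}$. For these groups the width is the length of a longest alternating chain of segments in the enhanced Langlands parameter.

We also prove the converse. For instance, a representation of good parity has width at most $2k+1$ if and only if it occurs in a representation induced from $k$ ladder representations of general linear groups and one ladder representation of a classical group.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$. Fix a supercuspidal representation $\rho$ of a general linear group over $F$ and a line $\{\rho\nu^a\}_{a\in\LL}$, where $\nu=|\det|$ and $\LL$ is $\mathbb{Z}$ or $\frac12+\mathbb{Z}$. The set $\irr$ of irreducible representations of the groups $GL_n(F)$ supported on this line is a basis of a ring $\mathcal{R}$, whose product $\times$ is parabolic induction. Each $\pi\in\irr$ is described by a multiset of segments $[a,b]\subseteq\LL$. Its \emph{width} $\omega(\pi)$ is the largest length of a nested sequence of these segments. The representations of width $1$ are the ladder representations.

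The main theorem of Gurevich \cite{G1,G2} says that the spans $\mathcal{M}_i$ of the irreducible representations of width at most $i$ satisfy $\mathcal{M}_i\cdot\mathcal{M}_j\subseteq\mathcal{M}_{i+j}$. Consequently $\omega(\pi)$ is the least number of ladder representations whose product contains $\pi$. Much has been added since for $GL_n$. Products of two ladder representations were decomposed in \cite{G3}. Gurevich and Lapid \cite{GL} embedded $\pi$ in a canonical product of $\omega(\pi)$ ladder representations, and Gurevich and Reibnegger \cite{GR} proved that these products form a triangular basis of $\mathcal{R}$.

Now let $G_n$ be either $Sp_{2n}(F)$ or the split group $SO_{2n+1}(F)$. The Grothendieck groups of the $G_n$ form a module over $\mathcal{R}$ under parabolic induction $\rtimes$. Atobe \cite{At3} introduced ladder representations for these groups, and the reducibility of $\pi\rtimes\sigma$, for a ladder $\pi$ and a supercuspidal $\sigma$, was studied in \cite{LT}. To our knowledge no width filtration on this module has been described. We construct one here.

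By Jantzen's decomposition \cite{Ja} one may again work on a single line. Lines that are not self-dual reduce to general linear groups, so we take $\rho$ self-dual. Let $\irr^G$ be the resulting set of irreducible representations (see Section~\ref{s:lang}). The Langlands parameter of $\sigma\in\irr^G$ gives a multiset of segments which is symmetric about $0$. If the line has good parity, the centred segments $Z_1\subseteq\dots\subseteq Z_t$ also carry signs $\varepsilon(Z_i)$. We define $\omega(\sigma)$ as the largest length of a nested sequence $\Delta_1\supseteq\Delta_2\supseteq\cdots$ of these segments, respecting the numbering of the $Z_i$, along which
\[
(-1)^{p+i}\varepsilon(Z_i)\quad\text{has the same value whenever }\Delta_p=Z_i .
\]
Thus a generic discrete series representation has width $t$, while a supercuspidal one has width at most $1$ however large $t$ is. The representations of width at most $1$ are Atobe's ladder representations. Definition~\ref{d:width} gives the variant for bad parity.

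\begin{theorem}\label{main-1}
Let $i\geq0$ and $j\geq1$. A representation $\sigma\in\irr^G$ is a subquotient of $\pi\rtimes\sigma_0$ for some $\pi\in\irr$ and $\sigma_0\in\irr^G$ with $\omega(\pi)\leq i$ and $\omega(\sigma_0)\leq j$, if and only if
\[
\omega(\sigma)\leq 2i+j .
\]
\end{theorem}

In other words, if $\mathcal{N}_j$ is spanned by the members of $\irr^G$ of width at most $j$, then $\mathcal{M}_i\rtimes\mathcal{N}_j\subseteq\mathcal{N}_{2i+j}$, and no irreducible representation can be omitted on the right. The case $j=1$ is the criterion stated in the abstract.

For a given pair of representations these upper bounds need not be attained. Our second result determines the exact value. Let $\omega_x$ be the width computed using only segments that contain $x$. For a reducible representation, let $\omega$ and $\omega_x$ denote the maximum over its irreducible subquotients.

\begin{theorem}\label{main-2}
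Let $\pi,\pi'\in\irr$, $\sigma\in\irr^G$ and $x\in\LL$. Then
\[
\omega_x(\pi\times\pi')=\omega_x(\pi)+\omega_x(\pi'),\qquad
\omega_x(\pi\rtimes\sigma)=\omega_x(\pi)+\omega_{-x}(\pi)+\omega_x(\sigma)\quad(x\geq0).
\]
Hence $\omega(\pi\times\pi')$ and $\omega(\pi\rtimes\sigma)$ are the maxima over $x$ of the right-hand sides.
\end{theorem}

The first identity holds on every line and implies Gurevich's theorem. It comes from localizing his argument, which compares the width with an invariant of Jacquet modules. For classical groups the main work is the corresponding comparison. Let $d_\sigma(a)$ be the number of segments in the parameter of $\sigma$ that contain $a$.

\begin{theorem}\label{main-3}
For $\sigma\in\irr^G$ and $x\geq0$, the number $\omega_x(\sigma)$ is the maximum of $d_{\sigma'}(x)-d_{\sigma'}(x+1)$ over all irreducible subquotients $\pi'\otimes\sigma'$ of Jacquet modules of $\sigma$, including $\sigma'=\sigma$.
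\end{theorem}

To prove it we realize the Grothendieck group inside a Clifford algebra, on which Jacquet functors act as derivations. The isotypic filtration of this algebra is computed from the orbits of $GL_p\times GL_q$ on a flag variety. Relations between $p$-adic classical groups and real groups such as $U(p,q)$ were found by Barchini--Trapa \cite{BT} and Deng--Huang--Xu--Zhao \cite{DHXZ}, although we do not use their results. Our geometric argument adapts ideas of Hotta \cite{Ho}, and of Barbasch--Vogan, Yamamoto and Trapa on $U(p,q)$ \cite{BV,Ya,Tr}. The converse in Theorem~\ref{main-1} uses M\oe glin's construction of Arthur packets.

We rely throughout on Arthur's classification \cite{Ar}. Even orthogonal and unitary groups are not treated, and we do not determine the full composition series of an individual induced representation.

\section{Notation and preliminaries}

\subsection{Generalities}
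Representations are smooth, complex and of finite length. From now on Grothendieck groups have rational coefficients. We write $\sigma\leq\Pi$ if $\sigma$ is an irreducible subquotient of $\Pi$.

For $a\leq b$ in $\LL$, let $L([a,b])$ be the irreducible subrepresentation of $\rho\nu^b\times\dots\times\rho\nu^a$. Put $[a,b]^\vee=[-b,-a]$, and write $[a,b]\prec[a',b']$ if $a<a'$ and $b<b'$. Enumerate a multisegment $\m=\Delta_1+\dots+\Delta_k$ so that $\Delta_j\not\prec\Delta_i$ for $i<j$, for example by increasing right ends. The product $\tilde\lambda(\m)=L(\Delta_1)\times\dots\times L(\Delta_k)$ depends only on $\m$ and has irreducible socle $L(\m)$. We have $L(\m+\n)\leq L(\m)\times L(\n)$. A \emph{ladder} is a multisegment in which no two members are nested. For $\pi=L(\m)$, let $d_\pi(a)$ be the number of members of $\m$ containing $a$.

\subsection{Langlands classification}\label{s:lang}
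Whenever classical groups appear, $\rho$ is self-dual. Fix a supercuspidal representation $\cusp$ of some $G_n$, and let $(\phi^\circ,\varepsilon^\circ)$ be the part of its enhanced parameter lying off our line. Let $\irr^G$ be the set of irreducible representations of the groups $G_n$ whose enhanced parameter agrees with $(\phi^\circ,\varepsilon^\circ)$ off the line, and let $\Sm$ be its span.

The rest of the parameter of $\sigma\in\irr^G$ is a multisegment $\m_\sigma=\m_\sigma^\vee$. The right ends of its members, with multiplicity, are the \emph{indices} of $\sigma$. A \emph{centred} segment $[-c,c]$ corresponds to the summand $\rho\boxtimes S_{2c+1}$. The line has \emph{good parity} if these summands have the same type, orthogonal or symplectic, as the dual group. Then the centred members $Z_1\subseteq\dots\subseteq Z_t$ of $\m_\sigma$ have signs $\varepsilon(Z_i)$, which agree on equal segments. We put
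\[
\eta_i=(-1)^i\varepsilon(Z_i).
\]
In \emph{bad parity}, centred segments have even multiplicities and no signs, and $\m_{\cusp}=0$.

Let $\n_\sigma$ consist of the members $[-b,c]$ of $\m_\sigma$ with $b<c$. Let $\h_\sigma$ be $\n_\sigma$ together with all the centred members in good parity, and with half of the copies of each in bad parity. Then $\sigma$ is the socle of the standard module $I(\sigma)=\tilde\lambda(\n_\sigma^\vee)\rtimes\tau$, where $\tau$ is the tempered representation given by the centred members.

\subsection{Jacquet modules}
As in \cite{G1}, a \emph{Jacquet module component} of $\pi\in\irr$ is a tensor factor of an irreducible subquotient of a Jacquet module of $\pi$. For $\sigma\in\irr^G$ we reserve the term for the factor belonging to the classical group. We say \emph{component} for short. The representation itself counts as a component, and so does the trivial representation of $GL_0$ in the first case.

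Let $\Jac_a$ be the operator on $\mathcal{R}$ and $\Sm$ that extracts the coefficient of $\rho\nu^a\otimes{-}$ from the Jacquet module. On $\mathcal{R}$, let $\Jac_a^{\mathrm{op}}$ extract that of ${-}\otimes\rho\nu^a$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The set $\irr^G$ is closed under taking components and under taking subquotients of $\pi\rtimes{-}$, for $\pi\in\irr$. All general linear factors of the Jacquet modules lie on our line. The function $d_\sigma$ depends only on the supercuspidal support, and $\sigma'\leq\pi\rtimes\sigma$ implies $d_{\sigma'}(a)=d_\pi(a)+d_\pi(-a)+d_\sigma(a)$. This follows from M\oe glin's description of supercuspidal supports; see \cite{X1,At1}.

\item[(F2)] (Tadi\'c \cite{Ta}.) The components of the subquotients of $\pi\rtimes\sigma$ are exactly the subquotients of the $\pi'\rtimes\sigma'$, where $\pi'$ and $\sigma'$ are components of $\pi$ and $\sigma$. The same holds for $\times$. In $\Sm$ we have $\pi\rtimes\sigma=\pi^\vee\rtimes\sigma$ and
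\[
\Jac_a(\pi\rtimes\sigma)=(\Jac_a\pi+\Jac^{\mathrm{op}}_{-a}\pi)\rtimes\sigma+\pi\rtimes\Jac_a\sigma .
\]

\item[(F3)] (\cite{Ar}.) If $\tau$ is tempered and $Z$ is centred, then $L(Z)\rtimes\tau$ is the multiplicity-free sum of the tempered representations obtained by adding two copies of $Z$ to $\m_\tau$ and keeping the existing signs.

\item[(F4)] (\cite[Section 4]{At1}.) Let $\tau$ be tempered of good parity, $a\geq1$, $Z=[-a,a]$ and $Z'=[1-a,a-1]$. If $Z$ does not occur in $\m_\tau$, then $\Jac_a\tau=0$. If it occurs once, $\Jac_a\tau$ is obtained by replacing it by $Z'$ with the same sign. If it occurs twice, then
\[
\Jac_a\tau=L([1-a,a])\rtimes\tau_0+\tau_+-\tau_- .
\]
Here $\tau_0$ is obtained by deleting both copies, and $\tau_\pm$ by replacing them with $Z'$ and $Z$, both of sign $\pm\varepsilon(Z)$. A term that would give $Z'$ two different signs is zero.

\item[(F5)] (\cite[Section 3]{AM1}.) Let $a\neq0$, $\sigma\in\irr^G$, and let $r$ be maximal with $\Jac_a^r\sigma\ne0$. Then the \emph{highest derivative} $D_a\sigma=\Jac_a^r\sigma/r!$ is irreducible, and $\sigma$ is the socle of $(\rho\nu^a)^{\times r}\rtimes D_a\sigma$. In particular, the kernel of each power of $\Jac_a$ is spanned by irreducible representations.
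\end{enumerate}

Put $N(\sigma)=\sum_{\Delta\in\m_\sigma}|\Delta|^3$.

\begin{lemma}\label{l:tri}
Every $\sigma'\leq I(\sigma)$ other than $\sigma$ has $N(\sigma')>N(\sigma)$. Hence $\sigma-I(\sigma)$ is a combination of standard modules with larger $N$.
\end{lemma}

\begin{proof}
By \cite[XI.2.13]{BW}, the Langlands exponent of $\sigma'$ has smaller norm than that of $\sigma$. The square of this norm is proportional to $\sum_\Delta|\Delta|s_\Delta^2$, where $s_\Delta$ is the midpoint of $\Delta$. On the other hand
\[
\sum_a d_\sigma(a)a^2=\sum_{\Delta\in\m_\sigma}\Bigl(|\Delta|s_\Delta^2+\tfrac1{12}\bigl(|\Delta|^3-|\Delta|\bigr)\Bigr),
\]
and $d_{\sigma'}=d_\sigma$.
\end{proof}

For $y\leq0$, let $\irr_{\geq y}\subseteq\irr^G$ consist of the representations all of whose indices are at least $y$. Let $\Sm_{\geq y}$ be its span.

\begin{lemma}\label{l:frob}
\begin{enumerate}
\item Let $\n_\sigma=\n+\n'$, where $\Delta\not\prec\Delta'$ for all $\Delta\in\n$, $\Delta'\in\n'$. Let $\sigma_0$ be obtained from $\sigma$ by deleting $\n+\n^\vee$. Then $\sigma\hookrightarrow\tilde\lambda(\n^\vee)\rtimes\sigma_0$, and $\sigma_0$ is a component of $\sigma$.
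\item The space $\Sm_{\geq y}$ is killed by $\Jac_a$ for $a<y$, and is spanned by the $I(\sigma)$ with $\sigma\in\irr_{\geq y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $I(\sigma)\cong\tilde\lambda(\n^\vee)\rtimes I(\sigma_0)$ and use Frobenius reciprocity. For (2), if the least index $a$ of $\sigma$ is negative, then ordering $\n_\sigma^\vee$ by right ends shows that $\Jac_a\sigma\neq0$. If $a<0$ is not an index, then $\Jac_aI(\sigma)=0$ by (F2) and Casselman's criterion. So for $\sigma\in\irr_{\geq y}$ all subquotients of $I(\sigma)$ lie in $\irr_{\geq y}$.
\end{proof}

\section{Width invariant}

\begin{definition}\label{d:width}
For $\pi=L(\m)$, let $\omega_x(\pi)=\omega_x(\m)$ be the largest length of a nested sequence of members of $\m$ containing $x$.

An \emph{alternating chain} of $\sigma\in\irr^G$ is a sequence of segments $\Delta_1\supseteq\dots\supseteq\Delta_k$ of the following kind, in which each member of the multiset $\h_\sigma$ is used at most once.
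\begin{itemize}
\item In good parity, all terms are members of $\h_\sigma$, the $Z_i$ that appear do so in decreasing order of $i$, and $(-1)^p\eta_i$ has the same value whenever $\Delta_p=Z_i$.
\item In bad parity, each term is a member of $\h_\sigma$, except that an even position may also be filled by an arbitrary centred segment.
\end{itemize}
Let $\omega(\sigma)$ be the largest length of an alternating chain. For $x\geq0$, let $\omega_x(\sigma)$ be the largest length of one whose terms contain $x$.
\end{definition}

In all cases $\omega=\max_x\omega_x$. The next lemma is a local form of the argument in \cite[Section 3]{G1}.

\begin{lemma}\label{l:gl}
For $\pi\in\irr$ and either choice of sign, $\omega_x(\pi)$ is the maximum of $d_{\pi'}(x)-d_{\pi'}(x\pm1)$ over the components $\pi'$ of $\pi$.
\end{lemma}

\begin{proof}
Let $\pi=L(\m)$ and $k=\omega_x(\pi)$, and take a nested sequence $\Delta_1,\dots,\Delta_k$ in $\m$ containing $x$. In $\tilde\lambda(\m)$ we may put last the segments $\Delta$ with $\Delta_i\prec\Delta$ for some $i$, and put the $\Delta_i$ just before them. By Frobenius reciprocity, the irreducible representation $L(\Delta_1)\times\dots\times L(\Delta_k)$ is a component of $\pi$. Hence so is $(\rho\nu^x)^{\times k}$, which gives the value $k$.

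Conversely, by Dilworth's theorem $\m=\lad_1+\dots+\lad_k+\m_0$, where the $\lad_i$ are ladders and no member of $\m_0$ contains $x$. Thus $\pi\leq L(\lad_1)\times\dots\times L(\lad_k)\times L(\m_0)$. Components of ladder representations are ladder representations \cite{KL}, and so have $d(x)-d(x\pm1)\leq1$. Components of $L(\m_0)$ have $d(x)=0$. Now apply (F2).
\end{proof}

Together with (F2), this proves the first identity of Theorem~\ref{main-2}. For $\sigma\in\irr^G$ and $x\geq0$, put
\[
j_x(\sigma)=\max\{d_{\sigma'}(x)-d_{\sigma'}(x+1)\,:\,\sigma'\text{ is a component of }\sigma\}.
\]
We extend $j_x$ to reducible representations by taking maxima.

\begin{lemma}\label{l:pbw}
\begin{enumerate}
\item The maximum $j_x(\sigma)$ is attained at a subquotient of $\Jac_{a_r}\cdots\Jac_{a_1}\sigma$, for some $r\geq0$ and $a_i$ with $|a_i|>x$.
\item If $\pi\in\irr$ is killed by $\Jac_a$ and $\Jac_a^{\mathrm{op}}$ for all $a>x$, then $\omega_x(\pi)=d_\pi(x)-d_\pi(x+1)$. If this holds for all $a<x$, then $\omega_x(\pi)=d_\pi(x)-d_\pi(x-1)$.
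\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal{R}$ the $\Jac_a$ are derivations. Evaluating on the generators $L(\Delta)$ shows that they satisfy the Serre relations of type $A$. By transitivity of Jacquet functors they satisfy them on $\Sm$ too. Each segment $[a,b]$ thus gives a root operator, an iterated commutator of $\Jac_a,\dots,\Jac_b$. By (F1), it increases $d(x)-d(x+1)$ on $\Sm$ only if $a=x+1$ or $b=-x-1$. In these cases all its letters exceed $x$ in absolute value.

By the Poincar\'e--Birkhoff--Witt theorem, a word in the $\Jac_a$ is a combination of products of root operators, with the same letters, in which the increasing ones act first. If the word does not kill $\sigma$, then neither does one of these products. Dropping its non-increasing factors proves (1).

For (2), apply the same argument to the two commuting families $\Jac_a$ and $\Jac_a^{\mathrm{op}}$. All the increasing root operators now kill $\pi$, so the maximum in Lemma~\ref{l:gl} is attained at $\pi$.
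\end{proof}

\begin{proposition}\label{p:add}
For $x\geq0$ we have $j_x(\pi\rtimes\sigma)=\omega_x(\pi)+\omega_{-x}(\pi)+j_x(\sigma)$.
\end{proposition}

\begin{proof}
By (F1) and (F2), $j_x(\pi\rtimes\sigma)-j_x(\sigma)$ is the maximum of
\[
\bigl(d_{\pi'}(x)-d_{\pi'}(x+1)\bigr)+\bigl(d_{\pi'}(-x)-d_{\pi'}(-x-1)\bigr)
\]
over the components $\pi'$ of $\pi$. By Lemma~\ref{l:gl} it remains to maximize both brackets at once.

Choose a component $\pi'$ of least degree with $\omega_{\pm x}(\pi')=\omega_{\pm x}(\pi)$. Suppose that $\Jac_a$ or $\Jac_a^{\mathrm{op}}$ does not kill $\pi'$, for some $a\neq\pm x$. Then $\pi'\leq\rho\nu^a\times\pi''$ for a component $\pi''$ of $\pi'$. Lemma~\ref{l:gl} and the first identity of Theorem~\ref{main-2} give $\omega_{\pm x}(\pi'')=\omega_{\pm x}(\pi')$, contrary to minimality. So Lemma~\ref{l:pbw}(2) applies to $\pi'$ at both $x$ and $-x$.
\end{proof}

\section{A Clifford algebra}

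Let $\A$ be the $\mathbb{Q}$-algebra generated by central elements $X_{bc}=X_{cb}$ and by elements $Y_c^+,Y_c^-$, for $b,c\in\LL$, subject to
\[
Y_b^\eta Y_c^\eta+Y_c^\eta Y_b^\eta=0,\qquad Y_b^+Y_c^-+Y_c^-Y_b^+=X_{bc}.
\]
It is a Clifford algebra over a polynomial ring, graded by $\deg Y_c^\pm=\pm1$. Eliminating the $X_{cc}$ from the usual basis gives the basis of \emph{normal monomials}
\[
M=\Bigl(\prod X_{bc}\Bigr)Y_{c_1}^{\eta_1}\cdots Y_{c_t}^{\eta_t},\qquad b<c,\quad c_1\leq\dots\leq c_t,\quad \eta_i\neq\eta_{i+1}\text{ if }c_i=c_{i+1}.
\]
Attach the pair $(b,c)$ to a factor $X_{bc}$ and the pair $(c,c)$ to a factor $Y_c^\eta$. Order the factors of $M$ by the product order on pairs, and order those with equal pairs as they are written. A chain of factors is \emph{alternating} if signs can be assigned alternately along it so that each $Y^\eta$ receives $\eta$. Let $\omega_x(M)$ be the largest length of an alternating chain whose pairs all have $c\geq x$. Let $N(M)$ be the sum of $2|b+c+1|^3$ over the factors $X_{bc}$ and of $|2c+1|^3$ over the factors $Y_c^\eta$.

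Fix $x$, and let $V$ be a vector space with basis indexed by the $a\in\LL$ with $a\geq x$. Regard the generators as linear in each index. Then $GL(V)$ acts on $\A$, leaving the indices below $x$ unchanged, and $\A$ is a direct sum of Schur modules $V_\lambda$. For $a>x$, the Chevalley generator $e_a$ is the derivation replacing $a$ by $a-1$, and $f_a$ replaces $a-1$ by $a$. Let $\A_k$ be the sum of the isotypic components with $\lambda_1\leq k$. Note that $\A_k\A_{k'}\subseteq\A_{k+k'}$.

We first study the multilinear case. Let $\CC$ be the span of the monomials in which each of $n$ indices $1,\dots,n$ occurs once. Its normal monomials $M_\gamma$ correspond to \emph{clans} $\gamma=(w,\eta)$, that is, involutions $w\in\mathfrak{S}_n$ with a sign $\eta_i$ at each fixed point $i$. Call $i$ a \emph{descent} of $\gamma$ if $w(i)>w(i+1)$, or if $i,i+1$ are fixed points of equal sign. Let $s_i$ exchange the indices $i$ and $i+1$. Fix $0\leq l\leq n$, and let $\mathfrak{S}_{n-l}$ permute the indices above $l$. Let $\CC_k$ be the sum of its isotypic components with $\lambda_1\leq k$.

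\begin{lemma}\label{l:clan}
There is a basis $(E_\gamma)$ of $\CC$ with the following properties.
\begin{enumerate}
\item $E_\gamma-M_\gamma$ is a combination of monomials whose involutions lie strictly below $w$ in the Bruhat order.
\item The kernel of $1+s_i$ is spanned by the $E_\gamma$ for which $i$ is a descent.
\item $\CC_k$ is spanned by the $E_\gamma$ with $\omega_{l+1}(M_\gamma)\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a fixed degree $p-q$, where $p+q=n$. Let $\theta$ be an involution of $\mathbb{C}^n$ whose eigenvalues $1,-1$ have multiplicities $p,q$. Recall from \cite{RS,Ya} that clans of degree $p-q$ index the orbits $Q_\gamma$ of $GL_p\times GL_q$ on complete flags. A flag $\mathsf{F}$ lies in $Q_\gamma$ if it has an adapted basis with $\theta v_i=\eta_iv_{w(i)}$, where we set $\eta_i=1$ if $w(i)\ne i$. The orbits in the boundary of $Q_\gamma$ have involutions strictly below $w$.

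Let $\varpi_i$ be the $\mathbb{P}^1$-bundle forgetting $\mathsf{F}_i$. Its fibres are of three kinds. If $i,i+1$ are fixed points of equal sign, the fibre lies in one orbit. If they are fixed points of opposite signs, or are exchanged by $w$, the fibre consists of two points and a copy of $\mathbb{C}^\times$, corresponding to $Y_i^+Y_{i+1}^-$, $Y_i^-Y_{i+1}^+$ and $X_{i,i+1}$. Otherwise it consists of a point and an affine line, in orbits whose clans are conjugate under $s_i$. The closure of $Q_\gamma$ is a union of fibres exactly when $i$ is a descent.

Identify $M_\gamma$ with $(-1)^{\dim Q_\gamma}$ times the indicator function of $Q_\gamma$. Checking the three cases against the relations of $\A$ gives
\[
1-s_i=\varpi_i^*\varpi_{i*},
\]
where the direct image is integration with respect to Euler characteristic. Let $E_\gamma$ be $(-1)^{\dim Q_\gamma}$ times the local Euler obstruction of $\overline{Q_\gamma}$. This is the constructible function whose characteristic cycle is the conormal variety of $Q_\gamma$ \cite[Chapter IX]{KS}. Property (1) is clear. The kernel of $1+s_i$ consists of the functions pulled back by $\varpi_i$. Since Euler obstructions commute with smooth pullback, (2) follows.

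View cotangent vectors as pairs $(\mathsf{F},\xi)$ with $\xi\mathsf{F}_j\subseteq\mathsf{F}_{j-1}$ for all $j$. Let $\CC'$ be the span of the $E_\gamma$ whose conormal variety lies in the closed set
\begin{equation}\label{e:nil}
\xi^k(\mathbb{C}^n)\subseteq\mathsf{F}_l .
\end{equation}
By the functoriality of characteristic cycles \cite[Chapter IX]{KS}, if $(\mathsf{F}',\xi)$ lies in the cycle of $\varpi_i^*\varpi_{i*}f$, then $(\mathsf{F},\xi)$ lies in the cycle of $f$ for some $\mathsf{F}$ in the same fibre as $\mathsf{F}'$. Hence $\CC'$ is stable under $s_i$ for $i>l$.

We next identify the clans that occur in $\CC'$. In an adapted basis, the conormal space consists of the strictly upper triangular $\xi$ with $\xi_{w(i)w(j)}=-\eta_i\eta_j\xi_{ij}$. For a factor $u$ of $M_\gamma$, let $W_u$ be spanned by the $v_i$ with $i$ an index of $u$. It has a $\theta$-eigenbasis, with one vector of sign $\eta$ if $u$ is a $Y^\eta$, and one vector of each sign if $u$ is an $X$. The equations say that $\xi$ is a sum of independent blocks $W_{u'}\to W_u$ with $u<u'$. In the eigenbases, an entry of a generic block is nonzero exactly when the two signs differ.

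An entry of $\xi^k$ is therefore a sum over alternating chains of length $k+1$. Different chains have different multidegrees in the blocks, so they cannot cancel. An eigenvector in $W_u$ lies in $\mathsf{F}_l$ exactly when all indices of $u$ are at most $l$. Thus \eqref{e:nil} holds on the conormal space if and only if $\omega_{l+1}(M_\gamma)\leq k$.

It remains to prove $\CC'=\CC_k$. Suppose $\CC'$ has a constituent with $\lambda_1>k$. Then the symmetrizer of $\{l+1,\dots,l+k+1\}$ is nonzero on some $E_\gamma\in\CC'$. By (2), none of $l+1,\dots,l+k$ is a descent of $\gamma$. The corresponding entries $\xi_{i,i+1}$ are then generically nonzero, and so is their product $(\xi^k)_{l+1,l+k+1}$. This contradicts \eqref{e:nil}, so $\CC'\subseteq\CC_k$.

Conversely, $\CC_k$ is generated by vectors that transform by the sign character under a standard Young subgroup of $\mathfrak{S}_{n-l}$ with at most $k$ blocks. By (2), such a vector involves only those $E_\gamma$ for which $\overline{Q_\gamma}$ is pulled back from a partial flag variety with at most $k$ steps from $\mathsf{F}_l$ to $\mathbb{C}^n$. Their conormal vectors satisfy \eqref{e:nil}. Hence $\CC_k\subseteq\CC'$.
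\end{proof}

\begin{proposition}\label{p:lead}
There is a basis $(E_M)$ of $\A$, indexed by normal monomials, such that $E_M-M$ is a combination of normal monomials with the same indices and larger $N$, and such that $\A_k$ is spanned by the $E_M$ with $\omega_x(M)\leq k$.
\end{proposition}

\begin{proof}
Fix indices $z_1\leq\dots\leq z_n$, of which $l$ are below $x$. The substitution $i\mapsto z_i$ defines a map $\Phi$ from $\CC$ onto the span of the monomials with these indices. Letting the last $n-l$ indices vary gives an equivariant map $\CC\otimes_{\mathfrak{S}_{n-l}}V^{\otimes(n-l)}\to\A$. By Schur--Weyl duality, $\A_k$ is therefore the sum of the spaces $\Phi(\CC_k)$ over all $z$.

If $z_i=z_{i+1}$ for a descent $i$ of $\gamma$, then $\Phi(E_\gamma)=0$ by Lemma~\ref{l:clan}(2). For the remaining clans, $w$ is increasing on each fibre of $z$, and the signs of the fixed points in a fibre alternate. Such a $w$ is the shortest element of its double coset under the stabilizer of $z$. It follows that $\gamma\mapsto M=\Phi(M_\gamma)$ is a bijection from these clans to the normal monomials with indices $z$. As $w$ is increasing on fibres, it identifies the ordered sets of factors, so $\omega_{l+1}(M_\gamma)=\omega_x(M)$. Put $E_M=\Phi(E_\gamma)$.

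A monomial with involution $w'$ maps to a combination of normal monomials with $N=\sum_i|z_i+z_{w'(i)}+1|^3$. If $w'<w$, then $w'$ is reached from $w$ by successively exchanging the entries of an inversion. By convexity no step decreases this sum. The first step increases it strictly, because an inversion $i<j$ of $w$ has $z_i<z_j$ and $z_{w(i)}>z_{w(j)}$. The result now follows from Lemma~\ref{l:clan}.
\end{proof}

\section{Widths and Jacquet modules}

Embed $\Sm$ in $\A$ by sending $I(\sigma)$ to
\[
M_\sigma=\prod_{[-b,c]\in\n_\sigma}X_{bc}\cdot Y_{c_1}^{\eta_1}\cdots Y_{c_t}^{\eta_t}\quad\text{(good parity)},\qquad
M_\sigma=\prod_{[-b,c]\in\h_\sigma}X_{bc}\quad\text{(bad parity)},
\]
where $Z_i=[-c_i,c_i]$. By (F2) and (F3), induction from $L([-b,c])$ becomes multiplication by $X_{bc}$.

In good parity $M_\sigma$ is normal, with $\omega_x(M_\sigma)=\omega_x(\sigma)$ for $\sigma\in\irr_{\geq-x}$, and $N(M_\sigma)=N(\sigma)$. A normal monomial arises in this way exactly when all its pairs have $b+c\geq0$ and the parameter has the correct dimension parity, determinant and product of signs. These three conditions depend only on the degree. Indeed, if $q$ of the $\eta_i$ are negative, then $t=\deg M_\sigma+2q$, and $\prod_i\varepsilon(Z_i)=(-1)^{t(t+1)/2+q}$ is unchanged by $(t,q)\mapsto(t+2,q+1)$. We call the degrees that occur \emph{admissible}.

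Fix $x\geq0$.

\begin{lemma}\label{l:model}
\begin{enumerate}
\item $\Sm_{\geq-x}$ is a $GL(V)$-submodule of $\A$, on which $\Jac_a=e_a$ for $a>x$. In good parity the remaining normal monomials span a complementary submodule.
\item For $\sigma\in\irr_{\geq-x}$, we have $j_x(\sigma)\leq k$ if and only if $\sigma\in\A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $GL(V)$ preserves the degree, the indices below $x$, and the factors all of whose indices are below $x$. A pair with $-x\leq b\leq c$ and $b+c<0$ has $c<x$. With Lemma~\ref{l:frob}(2), this gives both assertions about submodules.

By (F2), the identity $\Jac_a=e_a$ is preserved under multiplication by any $X_{bc}$ that occurs here. This settles bad parity. In good parity it reduces us to tempered representations, and, after removing factors $X_{aa}$, to words with at most two indices equal to $a$. For these it is (F4), because $(Y^\eta_{a-1})^2=0$ and
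\[
e_aY_a^\eta=Y_{a-1}^\eta,\qquad e_a(Y_a^\eta Y_a^{-\eta})=X_{a-1,a}+Y_{a-1}^\eta Y_a^{-\eta}-Y_{a-1}^{-\eta}Y_a^\eta .
\]

For $\sigma\in\irr_{\geq-x}$, no member of $\m_\sigma$ begins above $x$. So $\sigma$ is a weight vector, in which each $a\geq x$ has multiplicity $d_\sigma(a)-d_\sigma(a+1)$. By Lemmas~\ref{l:pbw}(1) and~\ref{l:frob}(2), $j_x(\sigma)$ is the largest multiplicity of $x$ in a nonzero vector $e_{a_r}\cdots e_{a_1}\sigma$. In $V_\lambda$ this multiplicity never exceeds $\lambda_1$. Moreover, any nonzero weight vector can be raised to a highest weight vector, where it equals $\lambda_1$. This proves (2).
\end{proof}

\begin{lemma}\label{l:based}
The space $\Sm_{\geq-x}\cap\A_k$ is spanned by irreducible representations.
\end{lemma}

\begin{proof}
Let $W$ be the span of the irreducible representations that it contains. Since $j_x$ does not increase on passing to components, $W$ is stable under the $e_a$, by Lemma~\ref{l:model}.

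Any summand $V_\lambda$ of $\Sm_{\geq-x}\cap\A_k$ is a quotient of $\bigwedge^{n_1}V\otimes\dots\otimes\bigwedge^{n_k}V$. Root operators can replace an index by any smaller one. So this tensor product is generated under the $e_a$ by the basis tensors whose $k$ index sets are disjoint intervals. It suffices to show that the image $v$ of such a tensor lies in $W$.

We have $e_av=0$ whenever $a-1$ and $a$ lie in the same interval. By (F5), the same holds for each irreducible $\sigma$ occurring in $v$. The weight of $\sigma$ is that of $v$, and has no repeated index. Hence $\sigma$ is antisymmetric in the indices of each of the $k$ intervals. This forces $\sigma\in\A_k$.
\end{proof}

In bad parity, the upper bound for $j_x$ comes from a decomposition into ladders.

\begin{lemma}\label{l:bad}
Let $\sigma\in\irr^G$ be of bad parity. There are ladders $\lad_1,\dots,\lad_s$ with $\sigma\leq L(\lad_1)\times\dots\times L(\lad_s)\rtimes\cusp$ such that, for all $r$ and all $x\geq0$,
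\[
\omega_x(\lad_r)+\omega_{-x}(\lad_r)\leq\#\{p\in\{2r-1,2r\}\,:\,p\leq\omega_x(\sigma)\}.
\]
\end{lemma}

\begin{proof}
Order $\h_\sigma$ by inclusion, ordering equal copies linearly. The \emph{level} of a member is the largest position it can occupy in an alternating chain compatible with this order. A smaller member has a strictly larger level. Let $\lad_r$ consist of the members of level $2r-1$ and the duals of the members of level $2r$.

Members of equal level are not nested. Let $\Delta'=[-b',c']$ have level $2r-1$, and let $\Delta=[-b,c]$ have level $2r$. If $\Delta^\vee\subseteq\Delta'$, then $\Delta\subseteq[-c,c]\subseteq\Delta'$. Placing $[-c,c]$ at position $2r$ would give $\Delta$ a level above $2r$, which is impossible. If $\Delta'\subseteq\Delta^\vee$, then $c'\leq b$, so $\Delta'\subseteq\Delta$. Comparing levels shows that the two segments are equal, hence centred, and we are back in the previous case. Thus $\lad_r$ is a ladder.

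The difference $L(\lad_r)-\tilde\lambda(\lad_r)$ involves only multisegments with a larger sum of cubes of lengths. So the induced representation in the statement equals $I(\sigma)$ plus standard modules with larger $N$. By Lemma~\ref{l:tri} it contains $\sigma$.

A member of $\h_\sigma$ containing $x$ has level at most $\omega_x(\sigma)$. A member containing $-x$ contains $[-x,x]$. If its level is odd, that level is less than $\omega_x(\sigma)$, since $[-x,x]$ can be appended to the chain. These two observations give the inequality.
\end{proof}

\begin{proposition}[Theorem~\ref{main-3}]\label{p:main}
For all $\sigma\in\irr^G$ and $x\geq0$, we have $\omega_x(\sigma)=j_x(\sigma)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:frob}(1) to the multiset $\n$ of members of $\n_\sigma$ lying entirely above $x$. Deleting them does not change $\omega_x$. By Proposition~\ref{p:add} it does not change $j_x$ either. So we may assume $\sigma\in\irr_{\geq-x}$.

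Suppose the parity is good. By Lemma~\ref{l:tri}, $E_{M_\sigma}$ has coefficient $1$ when $\sigma$ is expanded in the basis of Proposition~\ref{p:lead}. Hence $\sigma\in\A_k$ implies $\omega_x(\sigma)\leq k$. Conversely, if $\omega_x(\sigma)\leq k$ then $E_{M_\sigma}\in\A_k$. Project this element to $\Sm_{\geq-x}$ along the complement in Lemma~\ref{l:model}(1). The result still lies in $\A_k$, and by Lemma~\ref{l:tri} it contains $\sigma$ with coefficient $1$. Lemma~\ref{l:based} gives $\sigma\in\A_k$. We conclude by Lemma~\ref{l:model}(2).

Suppose the parity is bad. Lemma~\ref{l:bad} and Proposition~\ref{p:add} give $j_x(\sigma)\leq\omega_x(\sigma)$. For the reverse inequality put $k=j_x(\sigma)$, choose $C\in\LL$ large, and let $P=\prod_{0\leq c\leq C}Y_c^+$, in increasing order. Since $P\in\A_1$, we have $\sigma P\in\A_{k+1}$. Note that $X_{cc}^rY_c^+=Y_c^+(Y_c^-Y_c^+)^r$. So $M_\sigma P$ is a normal monomial, and the other monomials of $\sigma P$ have larger $N$. Proposition~\ref{p:lead} gives $\omega_x(M_\sigma P)\leq k+1$.

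Take an alternating chain of $\sigma$ whose terms contain $x$. Give its even positions the sign $+$ and its odd positions the sign $-$. A segment $[-c,c]$ of multiplicity $r\geq0$ in $\h_\sigma$ occupies consecutive positions, at most $r$ of them odd. Its signs therefore form a subword of $Y_c^+(Y_c^-Y_c^+)^r$. Adding $Y_C^+$ at position $0$ produces an alternating chain of $M_\sigma P$ with one more term. Hence $\omega_x(\sigma)\leq k$.
\end{proof}

Theorem~\ref{main-2} now follows from Propositions~\ref{p:add} and~\ref{p:main}, and it implies the necessity in Theorem~\ref{main-1}.

\begin{corollary}\label{c:mono}
The widths $\omega_x$ and $\omega$ do not increase on passing to a component. They are invariant under the Aubert involution.
\end{corollary}

\begin{proof}
The first assertion is clear for $j_x$. For the second, the involution preserves supercuspidal supports and takes components to components.
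\end{proof}

\section{The converse}

Fix $i\geq0$ and $j\geq1$, and put $k=2i+j$. Call $\sigma\in\irr^G$ \emph{attainable} if $\sigma\leq\pi\rtimes\sigma_0$ with $\omega(\pi)\leq i$ and $\omega(\sigma_0)\leq j$. We must show that $\omega(\sigma)\leq k$ implies attainability.

In bad parity this follows from Lemma~\ref{l:bad} and Theorem~\ref{main-2}: take $\pi$ in the product of the first $i$ ladders, and $\sigma_0$ in the representation induced from the others. So assume from now on that the parity is good. By (F2), Lemma~\ref{l:gl} and Corollary~\ref{c:mono}, components of attainable representations are attainable.

\subsection{Shifting the indices}
Let $T\sigma$ be obtained from $\sigma$ by raising every index by $1$ and keeping the signs. Then $\omega(T\sigma)=\omega(\sigma)$.

\begin{lemma}\label{l:shift}
The representation $\sigma$ is a component of $T\sigma$. On $\irr_{\geq0}$, the map $T$ agrees with the automorphism of $\A$ that raises all indices by $1$.
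\end{lemma}

\begin{proof}
Let $\sigma_a$ be obtained by raising only the indices that are at least $a$. Then $\sigma_{a-1}$ has no index $a-1$, and $\sigma_a$ arises from it by lowering all indices equal to $a$. Say there are $r$ of them. We claim that $\sigma_a\leq\Jac_a^r\sigma_{a-1}$. By Frobenius reciprocity it is enough to have
\begin{equation}\label{e:emb}
\sigma_{a-1}\hookrightarrow(\rho\nu^a)^{\times r}\rtimes I(\sigma_a).
\end{equation}

If $a<1$, the $r$ indices come from negative indices of $\sigma$, so they are right ends of factors $L([-c,a])$ of $I(\sigma_{a-1})$. The product of these factors embeds in $(\rho\nu^a)^{\times r}\times\prod L([-c,a-1])$. Since $\rho\nu^a$ commutes with the factors having smaller right ends, we get \eqref{e:emb}.

Let $a\geq1$ and $x=a-1$, and suppose first that $\sigma_{a-1}\in\irr_{\geq-x}$. On its weight space, $e_a^r/r!$ is the substitution $a\mapsto a-1$, which takes distinct standard modules to distinct standard modules. By (F5), $e_a^r\sigma_{a-1}/r!$ is irreducible. It is a subquotient of $I(\sigma_a)$, and its expansion in standard modules involves $I(\sigma_a)$. By Lemma~\ref{l:tri} it equals $\sigma_a$. Thus $D_a\sigma_{a-1}=\sigma_a$, which gives \eqref{e:emb}. Applied for all $a\geq1$, this also proves the second assertion.

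In general, first remove from $\sigma_{a-1}$ the segments lying entirely above $x$, using Lemma~\ref{l:frob}(1). Their right ends have been raised and so exceed $a$, and their duals commute with $\rho\nu^a$. Hence \eqref{e:emb} follows from the case just treated.
\end{proof}

From now on, $x$ is the least nonnegative element of $\LL$. The space $\Sm_{\geq0}$ consists of the parts of admissible degree of the subalgebra of $\A$ with nonnegative indices. Let $\B$ be the set of $\sigma\in\irr_{\geq0}$ such that $T^t\sigma$ is attainable for all $t\geq0$. By Lemma~\ref{l:shift}, it suffices to show that $\B$ contains every $\sigma\in\irr_{\geq0}$ of width at most $k$.

\begin{lemma}\label{l:der}
For $\sigma\in\irr_{\geq0}$ and $a\geq1$, we have $\sigma\in\B$ if and only if $D_a\sigma\in\B$.
\end{lemma}

\begin{proof}
The span of $\B$ is stable under $T$. Since $Te_a=e_{a+1}T$, it is stable under the $e_a$ too. This gives one implication.

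The span is also stable under $f_a$. Indeed, consider a weight vector in which each index $c$ has multiplicity $m_c$, with $m_{a-1}>0$. Apply $T$, and then apply $e_{c+1}^{m_c}$ for increasing $c$, using the exponent $m_c-1$ when $c=a-1$. The result is a positive multiple of the effect of $f_a$.

Let $r$ be maximal with $e_a^r\sigma\neq0$. By the representation theory of $\mathfrak{sl}_2$, there is $\kappa\neq0$ such that $e_a^r$ kills $f_a^re_a^r\sigma-\kappa\sigma$. By (F5), $\sigma$ does not occur in this difference. So it occurs in $f_a^rD_a\sigma$, which gives the other implication.
\end{proof}

\subsection{Arthur packets}
A \emph{block sequence} is a sequence $\E=([B_r,A_r],\mu_r)_{r=1}^s$ of segments and integers, with $0\leq B_1\leq\dots\leq B_s$, such that the lengths $b_r=A_r-B_r+1$ satisfy $|\mu_r|\leq b_r$ and $\mu_r\equiv b_r\pmod2$, and such that the degree $\sum_r(-1)^r\mu_r$ is admissible.

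Call $\E$ \emph{separated} if $A_r<B_{r+1}$ for all $r$. In that case define $\sigma(\E)\in\irr_{\geq0}$ through its monomial. The middle $|\mu_r|$ indices of block $r$ carry factors $Y^\eta$, where $\eta$ is the sign of $(-1)^r\mu_r$. The other indices of the block form the factors $X_{B_r,A_r},X_{B_r+1,A_r-1},\dots$. An alternating chain meets each block at most once, so
\begin{equation}\label{e:sep}
\omega(\sigma(\E))\leq s\qquad\text{for separated }\E .
\end{equation}
For general $\E$, translate the blocks upwards until they are separated. Then bring them back, in the order $r=1,\dots,s$, applying $\Jac_{A}\cdots\Jac_{B+1}\Jac_{B}$ whenever a block $[B,A]$ moves down by one. The result is $\sigma(\E)$.

This is M\oe glin's construction. In the notation of \cite{At2}, block $r$ is the extended segment with $l_r=(b_r-|\mu_r|)/2$ and sign $(-1)^{\sum_{q<r}(b_q-1)}\operatorname{sgn}\mu_r$; for the coordinates $\mu_r$ compare \cite{AM2}. We need the following results of Arthur, M\oe glin and Xu. See \cite{X2,X3} and \cite[Sections 2--4]{At2} for the first three, and \cite[Section 2.4]{Ar} for the last.

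\begin{enumerate}
\item[(A1)] $\sigma(\E)$ is irreducible or zero, and is independent of the translation. For fixed segments, the nonzero $\sigma(\E)$ are distinct and form the Arthur packet of
$\phi^\circ\oplus\bigoplus_r\rho\boxtimes S_{A_r+B_r+1}\boxtimes S_{b_r}$.
They are killed by $\Jac_a^m$ when $m>\#\{r:B_r=a\}$.
\item[(A2)] If $A_1\leq\dots\leq A_s$, then $\sigma(\E)\neq0$ exactly when $|\mu_{r+1}-\mu_r|\leq(A_{r+1}-A_r)+(B_{r+1}-B_r)$ for all $r$.
\item[(A3)] Suppose $\sigma(\E)\neq0$, $B_r=B_{r+1}$ and $A_r\leq A_{r+1}$. Then $\sigma(\E)$ is unchanged if these two segments are exchanged and $(\mu_r,\mu_{r+1})$ is replaced by $(2\mu_r-\mu_{r+1},\mu_r)$.
\item[(A4)] Every member of the packet of $\psi_0\oplus\psi_1\oplus\psi_1$, where $\psi_1=\rho\boxtimes S_a\boxtimes S_b$, occurs in $u\rtimes\sigma_0$ for some $\sigma_0$ in the packet of $\psi_0$. Here $u$ is the Speh representation attached to $\psi_1$, which is a ladder representation.
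\end{enumerate}

By the last part of (A1) and the Serre relations, each operator in the construction would give zero if it were applied twice. So if $\sigma(\E)\neq0$, every step is a highest derivative at some $a\geq1$. By Lemma~\ref{l:der}, whether a nonzero $\sigma(\E)$ belongs to $\B$ depends only on the sequence $(b_r,\mu_r)_r$.

\begin{lemma}\label{l:hw}
Suppose $\sigma\in\irr_{\geq0}$ is killed by $\Jac_a$ for all $a\geq1$. Then $\sigma=\sigma(\E)$ for a sequence $\E$ with at most $\omega(\sigma)$ blocks.
\end{lemma}

\begin{proof}
The vector $\sigma$ is a highest weight vector. Let $\lambda$ be its weight and $D$ its degree. Then $s=\lambda_1\leq\omega(\sigma)$ by Theorem~\ref{main-3}. Let $m_r$ be the number of parts of $\lambda$ equal to $r$.

As a graded $GL(V)$-module, the subalgebra of $\A$ with nonnegative indices is $\mathrm{Sym}(\mathrm{Sym}^2V)\otimes\bigwedge V\otimes\bigwedge V$. The first factor is the sum of the Schur modules with even rows, each taken once. Apply Pieri's rule twice. An odd row of $\lambda$ receives one box, of degree $1$ or $-1$. An even row receives no box, or one box of each degree. So the multiplicity of $V_\lambda$ in degree $D$ is the number of integer sequences $(t_r)$ with
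\[
|t_r|\leq m_r,\qquad t_r\equiv m_r\pmod 2,\qquad\sum_{r\text{ odd}}t_r=D .
\]
(This is the count by signed Young diagrams in \cite{BV}.)

Take all $B_r=x$, and let $b_1\leq\dots\leq b_s$ be the column lengths of $\lambda$. With $b_0=\mu_0=0$ we have $b_r-b_{r-1}=m_{s+1-r}$. Given $(t_r)$, define $\mu$ by $\mu_r-\mu_{r-1}=(-1)^st_{s+1-r}$. This is a block sequence of degree $D$. By (A1) and (A2), the resulting $\sigma(\E)$ are distinct irreducible representations, and they are highest weight vectors of weight $\lambda$. By the count they span all such vectors of degree $D$. So $\sigma$ is one of them.
\end{proof}

\begin{proposition}\label{p:blocks}
Every nonzero $\sigma(\E)$ with at most $k$ blocks belongs to $\B$.
\end{proposition}

\begin{proof}
Call a vector $\mu$ \emph{good} if all nonzero $\sigma(\E)$ with this vector belong to $\B$. In a separated sequence, deleting an outer factor $X_{B_r,A_r}$ gives a component, by Lemma~\ref{l:frob}(1). The deletion commutes with $T$, so it preserves $\B$. This has two consequences. First, $\mu$ is good as soon as $\B$ contains representations $\sigma(\E)$ with vector $\mu$ and with $\min_rb_r$ arbitrarily large. Second, $\mu$ is good if $(\mu,0)$ is. We may therefore assume that $\mu$ has exactly $k$ entries.

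Let $\mu'$ be obtained from $\mu$ by the move in (A3) at position $r$. Choose all lengths large, with $b_{r+1}-b_r\geq|\mu_{r+1}-\mu_r|$. Take $B_r=B_{r+1}$, and place the other blocks far apart. By (A2) and (A3), one and the same nonzero representation is given by a sequence with vector $\mu$ and by a sequence with vector $\mu'$. Hence $\mu$ is good if and only if $\mu'$ is.

Put $\delta_r=\mu_{r+1}-\mu_r$. The moves at positions $1$ and $2$ send $(\delta_1,\delta_2)$ to
\[
(\delta_1,\delta_2+\delta_1)\qquad\text{and}\qquad(\delta_1-\delta_2,\delta_2).
\]
Using these moves and their inverses, Euclid's algorithm makes $\mu_1=\mu_2$. The moves at positions $3$ and $4$ then make $\mu_3=\mu_4$ without changing $\mu_1,\mu_2$. Since $k\geq2i+1$, we can continue until $\mu_{2r-1}=\mu_{2r}$ for all $r\leq i$.

For such a vector, choose all lengths large and give blocks $2r-1$ and $2r$ the same segment, for each $r\leq i$. Place these pairs and the last $j$ blocks far apart. By (A2), $\sigma(\E)\neq0$. By (A4), it occurs in $u_1\times\dots\times u_i\rtimes\sigma_0$, where the $u_r$ are ladder representations and $\sigma_0$ comes from a separated sequence with $j$ blocks. By \eqref{e:sep} and Theorem~\ref{main-2}, $\sigma(\E)$ is attainable. The same argument applies to $T^t\sigma(\E)$, which corresponds to the translated sequence by Lemma~\ref{l:shift}. Thus $\sigma(\E)\in\B$, and $\mu$ is good.
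\end{proof}

\begin{corollary}[Theorem~\ref{main-1}]
A representation $\sigma\in\irr^G$ is attainable if and only if $\omega(\sigma)\leq2i+j$.
\end{corollary}

\begin{proof}
It remains to show, in good parity, that every $\sigma\in\irr_{\geq0}$ with $\omega(\sigma)\leq k$ lies in $\B$. Take highest derivatives at points $a\geq1$ until all these $\Jac_a$ vanish. By Corollary~\ref{c:mono} the width does not increase. The resulting representation lies in $\B$ by Lemma~\ref{l:hw} and Proposition~\ref{p:blocks}. By Lemma~\ref{l:der}, so does $\sigma$.
\end{proof}

\end{document}
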